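\documentclass[12pt,reqno]{amsart}
\usepackage{geometry,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}

\title{Counting the Shape of a Quantum Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

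\begin{abstract}
The nodal count of a quantum (metric) graph is the sequence which lists the number of zeros of each eigenfunction. The Neumann count lists the numbers of interior zeros of the derivatives.

We solve the inverse problem for these sequences in the class of simple graphs with rationally independent edge lengths. If the graph is not a tree, its nodal count determines its connectivity and all of its edge lengths, up to a common factor. No eigenvalue is needed. All trees share one nodal count, and we prove that a tree is determined by its Neumann count.

The proofs recover from the counts the subvarieties of the secular manifold across which they jump, using Ax's theorem on functional transcendence. We then show that these subvarieties determine the graph.
\end{abstract}

\maketitle

\section{Introduction}

Gutkin and Smilansky \cite{GS} proved that one can hear the shape of a graph: a simple metric graph with rationally independent edge lengths is determined by its spectrum (see also \cite{KN}). Following the discovery that nodal counts reflect geometry as well \cite{BGS}, Gnutzmann, Karageorge and Smilansky \cite{GKS} asked whether one can \emph{count} the shape of a drum. In this inverse problem the eigenvalues are not given, and the only data is a sequence of integers. Positive answers were found for some separable drums \cite{KarSmi,Kla}.

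For metric graphs the known answers are partial. All trees have the same nodal count \cite{PPA,Sch}, and Band \cite{Ban} proved that this count characterizes trees. The nodal count tells apart some isospectral pairs \cite{BSS}, but not others \cite{OB,JJ}. Its statistics reveal the first Betti number \cite{ABB}. Alon and Band \cite{AB} studied the Neumann count and showed that the two counts together also reveal the number of boundary vertices. This leaves finitely many candidates for the discrete graph, and puts no restriction on the edge lengths. They asked what further information the counts contain \cite[Section 8]{AB}.

We show that, under the assumptions of Gutkin and Smilansky, the counts contain everything except the scale, on which they do not depend. The nodal count alone suffices whenever the graph has a cycle.

Definitions occupy the remainder of this section, and the results appear in Section \ref{sec:results}. Section \ref{sec:existing} collects known tools. New tools are developed in Sections \ref{sec:counts} and \ref{sec:walls}. The theorem on the nodal count is proved in Sections \ref{sec:cut} and \ref{sec:two}, and the theorem on the Neumann count in Section \ref{sec:trees}. Open problems are listed in Section \ref{sec:discussion}. Two algebraic lemmas are proved in Appendix \ref{sec:appendix}.

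\subsection{Basic graph definitions and notations}

All graphs are finite and connected. A graph $\Gamma$ has vertex set $\V$ and edge set $\E$, of sizes $V$ and $E$, and first Betti number $\beta=E-V+1$. It is \emph{simple} if it has no loops and no multiple edges. We write $e=uw$ for an edge joining $u$ and $w$, and $\E_v$ for the set of edges at $v$. The vertices of degree one form the \emph{boundary} $\partial\Gamma$, and the others are \emph{interior}. An edge incident to the boundary is a \emph{tail}.

\begin{defn}
The \emph{branches} at a vertex $v$ are the closures of the connected components of $\Gamma\setminus\{v\}$. The vertex $v$ is the \emph{root} of each of them. The \emph{root degree} of a branch is the number of its edges at $v$. If there is more than one branch, $v$ is a \emph{cut vertex}. A graph with a cycle and no cut vertex is \emph{$2$-connected}.
\end{defn}

A sub-graph $B$ has $E_B$ edges. For $\kappa\in\C^E$ we write $\kappa_B$ for the restriction to $B$, and $\kappa(B):=\sum_{e\in B}\kappa_e$.

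A \emph{flow} is a collection of numbers $j_{v,e}$, $e\in\E_v$, with $j_{u,e}=-j_{w,e}$ for $e=uw$ and $\sum_{e\in\E_v}j_{v,e}=0$ for all $v$. Flows form a space of dimension $\beta$. For a flow with no zero entry we set
\[
c_v(j):=\sum_{e\in\E_v}\frac1{j_{v,e}}.
\]

\begin{rem}\label{rem:flows}
In a $2$-connected graph any two edges at $v$ lie on a common cycle. Hence $(j_{v,e})_{e\in\E_v}$ ranges over all vectors with sum zero. If $\deg v\ge3$, no two of these entries are proportional as functions of $j$, and so their reciprocals are linearly independent.
\end{rem}

\subsection{Standard quantum graphs}

A \emph{standard graph} is a graph with no vertex of degree two, with a vector $l$ of positive edge lengths, and with the operator $-d^2/dx^2$ under Neumann vertex conditions. These require continuity at each vertex, and that the outgoing derivatives $\partial_ef(v)$ sum to zero \cite{BK}. The eigenvalues are $k_n^2$, where $0=k_0<k_1\le k_2\le\dots$, and $f_n$ are corresponding real eigenfunctions.

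\begin{defn}
A standard graph is \emph{admissible} if it is simple and its edge lengths are linearly independent over $\Q$. Two standard graphs are \emph{similar} if some graph isomorphism between them multiplies all edge lengths by the same number.
\end{defn}

\subsection{Nodal count and Neumann count}

Following \cite{AB}, we call $f_n$ \emph{generic} if its eigenvalue is simple, it vanishes at no vertex, and none of its outgoing derivatives at an interior vertex is zero. Let $\G$ be the set of such $n$. For an admissible graph $\G$ has natural density one \cite{Alo}.

For $n\in\G$, let $\phi(f_n)$ and $\xi(f_n)$ be the numbers of zeros of $f_n$ and of its derivative inside the edges. These are the \emph{nodal count} and the \emph{Neumann count}. The corresponding surpluses are $\sigma(n):=\phi(f_n)-n$ and $\omega(n):=\xi(f_n)-n$. It is known that $0\le\sigma\le\beta$ \cite{Ber}, and that \cite[Section 3]{AB}
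\begin{equation}\label{eq:AB}
\omega(n)-\sigma(n)=-\frac{|\partial\Gamma|}2+\frac12\sum_{v\notin\partial\Gamma}\ \sum_{e\in\E_v}\sgn\big(f_n(v)\,\partial_ef_n(v)\big).
\end{equation}
The mean values of $\sigma$ and $\omega$ are $\beta/2$ and $(\beta-|\partial\Gamma|)/2$ \cite{ABB,AB}.

\section{Main results}\label{sec:results}

From now on a prime marks an object which belongs to a second graph $\Gamma'$.

\subsection{Graphs with cycles}

\begin{thm}\label{thm:nodal}
Let $\Gamma$ and $\Gamma'$ be admissible graphs, and assume that $\Gamma$ is not a tree. If they are not similar, then the set
\[
\{n\in\G\cap\G'\,:\,\sigma(n)\ne\sigma'(n)\}
\]
has positive natural density. In particular, among admissible graphs, the nodal count determines $\Gamma$ up to similarity.
\end{thm}

Thus the nodal count of such a graph determines all the ratios $k_n/k_1$, and it does so even after a set of indices of density zero is discarded.

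\begin{rem}
The theorem also holds for the number of nodal domains. For large $n\in\G$ this number is $\phi(f_n)-\beta+1$. Its mean deviation from $n$ gives $\beta$, and hence it gives $\phi(f_n)$.
\end{rem}

\subsection{Trees}

\begin{thm}\label{thm:trees}
Let $\Gamma$ and $\Gamma'$ be admissible trees. If they are not similar, then the set $\{n\in\G\cap\G':\omega(n)\ne\omega'(n)\}$ has positive natural density.
\end{thm}

The two theorems combine into the following.

\begin{cor}
Two admissible graphs whose nodal counts and Neumann counts agree on a set of density one are similar.
\end{cor}

\begin{rem}\label{rem:sharp}
Trees must be excluded from Theorem \ref{thm:nodal}, since they have $\sigma\equiv0$. Simplicity cannot be omitted either: three parallel edges between two vertices give $\sigma\equiv1$ for all edge lengths \cite{BBW}. Pairs of graphs with rationally dependent lengths and equal nodal counts are constructed in \cite{OB,JJ}.
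\end{rem}

\subsection{Idea of the proof}

The surplus $\sigma(n)$ is a function of the point $k_nl$ on the secular manifold. This function jumps across subvarieties on which the eigenfunction vanishes at a vertex; we call them walls. The sequence $\sigma$ determines the projections of the walls along $l$, up to an unknown rational linear map $A$. Ax's theorem undoes the projection. It then remains to show that a linear map between the walls of two graphs comes from a graph isomorphism. If there is a cut vertex, some walls are products of secular manifolds of branches, and periodic orbits identify the factors. Otherwise we read the graph from the singularity of the walls at the origin.

\section{Review of existing tools}\label{sec:existing}

Until the end of the paper, graphs are admissible and have total length $l(\Gamma)=\pi$. We exclude the interval unless it is mentioned, so $E\ge3$.

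\subsection{The secular manifold}

The material here is taken from \cite{KS,BG,CdV,Alo}. We record an eigenfunction by its values $f_v$ and by $p_{v,e}=\partial_ef(v)/k$. Let
\[
L_v:=\Big\{\big(f_v,(p_{v,e})_{e\in\E_v}\big)\in\C^{1+\deg v}\,:\,\sum_{e}p_{v,e}=0\Big\},
\qquad a^\pm_{v,e}:=f_v\pm ip_{v,e}.
\]
Given $\kappa\in\C^E$, put $z_e:=e^{i\kappa_e}$. Let $K(\kappa)$ be the space of $x\in\bigoplus_vL_v$ such that
\begin{equation}\label{eq:edge}
a^+_{u,e}=z_ea^-_{w,e},\qquad a^+_{w,e}=z_ea^-_{u,e}\qquad\text{for every edge }e=uw.
\end{equation}
Its non-zero elements are the \emph{solutions at} $\kappa$. For $k>0$, the space $K(kl)$ represents the eigenspace of $k^2$. Since
\[
a^-_{v,e}=\frac2{\deg v}\sum_{\tilde e\in\E_v}a^+_{v,\tilde e}-a^+_{v,e},
\]
the equations read $a^+=U(\kappa)a^+$. Here $U(\kappa)$ is the product of a diagonal matrix, in which each $z_e$ appears twice, and a constant real orthogonal matrix. The \emph{secular manifold} $\Sigma\subset\C^E$ is the zero set of $P:=\det(1-U)$.

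For a branch $B$ with root $v$ we impose the Dirichlet condition at the root: $f_v=0$, with arbitrary $p_{v,e}$. This defines $U_B$, $P_B$, $\Sigma_B$ and the \emph{solutions on} $B$. The other vertices of $B$ are called \emph{free}. For solutions on $\Gamma$ all vertices are free. If $B$ is a tail $e$, then $\Sigma_B=\{\cos\kappa_e=0\}$.

The \emph{amplitude vector} $I$ of a solution is given by
\begin{equation}\label{eq:quadric}
I_e:=f_u^2+p_{u,e}^2=f_w^2+p_{w,e}^2,\qquad e=uw.
\end{equation}
Where $I_e\ne0$, equations \eqref{eq:edge} are equivalent to \eqref{eq:quadric} together with
\begin{equation}\label{eq:z}
z_e=I_e/(a^-_{u,e}a^-_{w,e}).
\end{equation}
Differentiating \eqref{eq:edge} along a family of solutions gives
\begin{equation}\label{eq:variation}
I_e\,d\kappa_e=(f_u\,dp_{u,e}-p_{u,e}\,df_u)+(f_w\,dp_{w,e}-p_{w,e}\,df_w).
\end{equation}
By the vertex conditions $\sum_eI_e\,d\kappa_e=0$. Thus $I$ is conormal to the family.

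For real $\kappa$ the matrix $U(\kappa)$ is unitary. When $\kappa$ moves in a direction with positive entries, its eigenvalues rotate counterclockwise with speed bounded below. So every real line in such a direction meets $\Sigma$. We call $\kappa$ \emph{simple} if $\dim K(\kappa)=1$. At a real simple point $dP\ne0$. Nearby, the real points of $\Sigma$ form a smooth hypersurface with normal $I$, carrying an analytic family of real solutions. The same statements hold for $\Sigma_B$.

\subsection{Algebraic tools}

A set of points $\kappa$ is \emph{algebraic} if it is defined by polynomials in $z$. Its irreducible components, and Zariski density, are understood in the variables $z$. A statement holds at a \emph{general} point if it holds on a Zariski dense open set. An irreducible algebraic set is \emph{analytically irreducible} if it is also irreducible as an analytic subset of $\C^E$. We often use that a $d$-dimensional manifold of real points in an irreducible variety of dimension $d$ is Zariski dense in it.

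\begin{thm}[Ax {\cite[Theorem 3]{Ax}}]\label{thm:Ax}
Let $y_1,\dots,y_r$ be analytic functions on a connected manifold, linearly independent over $\Q$ modulo constants. Then
\[
\operatorname{trdeg}_\C\C(y_1,\dots,y_r,e^{iy_1},\dots,e^{iy_r})\ge r+\operatorname{rank}(dy_1,\dots,dy_r).
\]
\end{thm}

\begin{thm}[Macaulay; see {\cite[Exercise 10.9, Theorem 18.18]{Eis}}]\label{thm:Mac}
Consider the maximal minors of an $(m+1)\times m$ matrix of holomorphic functions. Every component of their zero set has codimension at most two. If the codimension is two, the ideal which they generate has no embedded components.
\end{thm}

\section{Developing further tools: from the counts to the secular manifold}\label{sec:counts}

\subsection{The surplus as a step function}

It is known that the surpluses are functions of $k_nl\in\Sigma$ \cite{Ban,ABB,AB}. Since $k_n$ is not part of our data, we express them as functions of $nl$. We use the decomposition of $\Sigma$ into layers, for which see also \cite{AV}. Let
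\[
H:=\{\theta\in\R^E:\theta(\Gamma)=0\},\qquad X:=\{\theta\in\R^E:\theta(\Gamma)\in\pi\Z\}=H+\Z l.
\]

\begin{lem}\label{lem:Phi}
There is a continuous map $\Phi:X\to\Sigma\cap\R^E$ with the following properties.
\begin{enumerate}
\item It commutes with translations by $2\pi\Z^E$, and $\Phi(\theta)\in\theta+\R l$.
\item $\Phi(nl)=k_nl$ for all $n\ge0$.
\item Each real simple point has a unique pre-image, near which $\Phi$ is an analytic diffeomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
List, with multiplicity, all real $\vartheta$ such that $e^{i\vartheta}$ is an eigenvalue of $U(\kappa)$. They form a non-increasing sequence $(\vartheta_n(\kappa))_{n\in\Z}$ with $\vartheta_{n+2E}=\vartheta_n-2\pi$. Label them continuously on $\R^E$, so that $\vartheta_0(0)=0>\vartheta_1(0)$. The determinant of $U$ shows that $\sum_{n=1}^{2E}\vartheta_n(\kappa)-2\kappa(\Gamma)$ is constant. Shifting the labels by one lowers this sum by $2\pi$. Therefore
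\begin{equation}\label{eq:shift}
\vartheta_{n+\tau(\Gamma)/\pi}(\kappa+\tau)=\vartheta_n(\kappa)
\end{equation}
whenever $U(\kappa+\tau)$ and $U(\kappa)$ have the same spectrum, and in particular for $\tau\in2\pi\Z^E$.

Let $\Phi(\theta)$ be the unique zero of $\vartheta_n$ on the line $\theta+\R l$, where $n=\theta(\Gamma)/\pi$. The properties follow from \eqref{eq:shift} and from the monotonicity of $\vartheta_n$ along $l$.
\end{proof}

\begin{defn}
A \emph{step function} is a $2\pi\Z^E$-periodic function on $X$, defined and locally constant outside a closed null set. Its \emph{jump set} consists of the points near which it is not constant. It is \emph{rigid} if it is not invariant under a line of translations.
\end{defn}

Let $Z_v$ be the set of $\kappa$ at which some solution has $f_v=0$, and let $\ZZ:=\bigcup_vZ_v$. This algebraic set contains all non-simple points of $\Sigma$. It has codimension at least two, by Proposition \ref{prop:walls} below.

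Suppose that $\kappa=\Phi(\theta)\notin\ZZ$ has positive entries. Count the zeros of the solution at $\kappa$ on the graph with edge lengths $\kappa$, subtract $\theta(\Gamma)/\pi$, and call the result $\bsig(\theta)$. Adding $2\pi$ to one entry raises both terms by two. Hence $\bsig$ extends to a step function, defined outside $\Phi^{-1}(\ZZ)$, and
\[
\sigma(n)=\bsig(nl),\qquad n\in\G.
\]

\subsection{Comparing two graphs}

\begin{prop}\label{prop:A}
Let $F$ and $F'$ be step functions on $X$ and $X'$. The set of $n$ with $F(nl)\ne F'(nl')$ has a natural density. If this density is zero and both functions are rigid, then $E=E'$ and there is $A\in GL_E(\Q)$ such that
\begin{equation}\label{eq:A}
Al=l',\qquad (A\kappa)(\Gamma')=\kappa(\Gamma)\ \text{ for all }\kappa,\qquad F=F'\circ A\ \text{ a.e.}
\end{equation}
\end{prop}

\begin{proof}
By rational independence, $m\in\Z^E$ satisfies $m\cdot l\in2\pi\Z$ only if it is an even multiple of $(1,\dots,1)$. So the points $nl$ are equidistributed in $X/2\pi\Z^E$.

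The points $(nl,nl')$ are equidistributed in the closed subgroup $\mathcal Y$ which they generate in the product of the two tori. Both projections of $\mathcal Y$ preserve Haar measure. The set in $\mathcal Y$ where $F$ and $F'$ are defined and differ is open and has a null boundary. Hence the density exists, and if it is zero this set is empty.

The Lie algebra of $\mathcal Y$ is a rational subspace of $H\times H'$ which projects onto both factors. If it contains $(\tau,0)$, then $F$ is invariant under $\R\tau$, so $\tau=0$. The same holds for the second factor. The Lie algebra is therefore the graph of a rational isomorphism $A:H\to H'$. Extending it by $Al=l'$ gives \eqref{eq:A}.

For some $n\ge1$ the point $(nl,nl')$ lies in the identity component of $\mathcal Y$. Thus $n(l,l')=(h,Ah)+2\pi(m,m')$ with $h\in H$ and integer vectors $m,m'$. Then $Am=m'$ and $m\notin H$, so $A$ is rational.
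\end{proof}

The map $A$ matches the jump sets, which are projections of subsets of the secular manifolds. The next lemma undoes these projections.

\begin{lem}\label{lem:lift}
Let $Y_1,Y_2$ be algebraic sets of codimension at least two. Let $\Omega\subset Y_1\cap\R^E$ be a connected analytic manifold of dimension $E-2$. If $t:\Omega\to\R$ is continuous and $\kappa+t(\kappa)l\in Y_2$ for all $\kappa\in\Omega$, then $t$ is constant.
\end{lem}

\begin{proof}
Consider the analytic set $\{(\kappa,s)\in\Omega\times\R:\kappa+sl\in Y_2\}$. Its fibres over $\Omega$ are discrete, because a line in direction $l$ is Zariski dense. So it is a locally finite union of connected analytic manifolds of dimension at most $E-2$. We show that $s$ is constant on each one of dimension $E-2$. Then $t$ locally takes finitely many values outside a null set, and continuity finishes the proof.

Suppose that $s$ is not constant on such a manifold. The $E$ functions $sl_e$ are then independent over $\Q$ modulo constants. Add some of the $\kappa_e$ to them to obtain a basis $y_1,\dots,y_r$, modulo constants, of the rational span of all $sl_e$ and $\kappa_e$. The differentials $dy_i$ have rank $E-2$.

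The first $E$ functions are proportional, so $\C(y)$ has transcendence degree at most $r-E+1$. The functions $e^{iy_i}$ lie in the field generated by $e^{i\kappa}$ and $e^{i(\kappa+sl)}$, whose transcendence degree is at most $2(E-2)$. The total is at most $r+E-3$. Theorem \ref{thm:Ax} requires at least $r+E-2$.
\end{proof}

If $A\in GL_E(\Q)$ and $Y$ is algebraic, then $A^{-1}Y$ lies in an algebraic set of the same dimension. So the lemma applies to such pre-images too.

\section{Developing further tools: nodal walls}\label{sec:walls}

\subsection{Regular solutions}

We consider solutions on $\Gamma$ or on a branch, at unspecified $\kappa$. The \emph{support} of a solution consists of the edges $e=uw$ with $(f_u,p_{u,e})\ne0$. A solution determines $z_e$ on its support, and its multiples determine the same $z_e$. This gives a counting principle:
\begin{equation}\label{eq:count}
\parbox{0.84\textwidth}{a cone of solutions with support $R$ and of dimension at most $E_R-m$ occurs only on a set of points $\kappa$ of codimension at least $m+1$.}
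\end{equation}

A free vertex $w$ incident to the support is \emph{exceptional} if $f_w=0$, or if the numbers $p_{w,e}$ split into pairs with sum zero. The next two lemmas are proved in Appendix \ref{sec:appendix}.

\begin{lem}\label{lem:dim}
For $m=1,2$, the solutions with support $R$ and at least $m$ exceptional vertices form a set of dimension at most $E_R-m$. Solutions with no exceptional vertex have full support, and only finitely many of them share an amplitude vector.
\end{lem}

Attach to a solution the vector $y$, where $y_e=p_{v,e}$ for edges at the root $v$, and $y_e=I_e$ for all other edges. We work in three settings, each with a space $W$ of allowed vectors $y$.
\begin{enumerate}
\item[(a)] Solutions on $\Gamma$, with $W=\C^E$.
\item[(b)] Solutions on a branch $B$ with more than one edge, with $W=\C^{E_B}$.
\item[(c)] Solutions on a branch $B$ of root degree at least two which also satisfy $\sum_ep_{v,e}=0$. Here $W\subset\C^{E_B}$ is the corresponding hyperplane.
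\end{enumerate}

\begin{lem}\label{lem:irr}
In each setting there is a proper subvariety $\Delta\subset W$, containing the coordinate hyperplanes, such that the solutions with $y\in W\setminus\Delta$ form a cone $\X$ with the following properties.
\begin{enumerate}
\item $\X$ is irreducible, and is a finite unramified cover of $W\setminus\Delta$.
\item At each point of $\X$ and each free vertex $w$, we have $f_w\ne0$, and the functions $f_w^2+p_{w,e}^2$, $e\in\E_w$, are local coordinates on $L_w$.
\item The closure of the set of $\kappa$ at which these solutions occur is analytically irreducible, except possibly in setting (c) with root degree two.
\end{enumerate}
\end{lem}

We call the elements of $\X$ \emph{regular}. The two lemmas have three consequences which we use repeatedly.
\begin{enumerate}
\item[(R1)] Non-regular solutions with no exceptional vertex form a set of dimension less than $\dim W$.
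\item[(R2)] Changing the sign of a single $f_w$ preserves $\X$ and $y$. This follows from \eqref{eq:quadric} and \eqref{eq:z}.
\item[(R3)] At a regular solution, equations \eqref{eq:edge} have independent differentials in $(\kappa,x)$, where $x$ obeys the vertex conditions of the setting. Indeed, \eqref{eq:z} is solved for $z$, and equations \eqref{eq:quadric} are independent in the local coordinates above.
\end{enumerate}

\begin{prop}\label{prop:secular}
Let $B$ be a branch with more than one edge. Then $\Sigma_B$ is analytically irreducible, and its real points are Zariski dense in it. At a general point, the solutions are the multiples of one regular solution, and $dP_B$ is a non-zero multiple of $I$. These conormal directions are Zariski dense among all directions. The same holds for $\Sigma$.
\end{prop}

The irreducibility of $\Sigma$ is a case of a theorem of Kurasov and Sarnak; see \cite{Kur,Alo}.

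\begin{proof}
By Lemma \ref{lem:dim}, (R1) and \eqref{eq:count}, non-regular solutions occur only in codimension two. So at a general point of any component of $\Sigma_B$ all solutions are regular. They do not vanish at free vertices, and hence span a line. Lemma \ref{lem:irr} now gives irreducibility and the density of the vectors $I$. The real points have dimension $E_B-1$, so they are Zariski dense. Finally, $dP_B\ne0$ at the simple ones among them.
\end{proof}

\subsection{Classification of the walls}

\begin{defn}
A \emph{wall} is an irreducible component of $\ZZ$ of codimension two. A graph is \emph{nearly $2$-connected} if it is $2$-connected, or consists of a $2$-connected graph and one tail. Its \emph{inner} vertices are those which are neither cut vertices nor boundary vertices.
\end{defn}

We regard $\Sigma_B$ also as a subset of $\C^E$, with the other coordinates unrestricted.

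\begin{prop}\label{prop:walls}
The set $\ZZ$ has codimension at least two.
\begin{enumerate}
\item Every wall is of one of two kinds. A \emph{split} wall is a component of $\Sigma_B\cap\Sigma_T$, for two branches $B\ne T$ at one vertex. An \emph{unsplit} wall is the closure of the set where the regular solutions of setting (c) occur, for some branch $B$.
\item If $\Gamma$ is nearly $2$-connected and $u$ is inner, then $Z_u$ is an analytically irreducible unsplit wall. Its general point is simple and has $f_w\ne0$ for all $w\ne u$. Its conormal vectors span $\C^E$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take a solution on $\Gamma$ which vanishes at a vertex. It vanishes at some vertex $v$ incident to its support, and $v$ is exceptional. Lemma \ref{lem:dim} and \eqref{eq:count} give the bound on the codimension. They also show that at a general point of a wall, $v$ is the only exceptional vertex of any such solution.

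The support is then a union of branches at $v$, with at least two edges at $v$. Each of these branches $B$ imposes the equation $P_B=0$, in its own variables. So there are at most two. Two branches give a split wall. One branch gives a solution in setting (c), which is regular by (R1) and \eqref{eq:count}. Since $\X$ is irreducible, the wall is the whole closure.

(2) The set $Z_u$ is defined by the maximal minors of a $2E\times(2E-1)$ matrix. By Theorem \ref{thm:Mac}, all its components are walls. At a general point of one of them take a solution with $f_u=0$. By the description above, its support contains the whole $2$-connected part of $\Gamma$. Hence $u=v$, and $Z_u$ is the unsplit wall of the only branch at $u$. As $\deg u\ge3$, Lemma \ref{lem:irr}(3) applies. For the same reason the squares $y_e^2$, $e\in\E_u$, are linearly independent on $W$. So the conormal vectors $I$ span $\C^E$.

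Suppose that $\dim K\ge2$ at the general point of $Z_u$. The solutions of full support over $Z_u$ then form a set of dimension at least $E$. This set contains a dense subset of the cone $\X$ of setting (a). It follows that $\Sigma\subset Z_u$, which is false. So the general point is simple, and its solution is the regular one of setting (c).
\end{proof}

Let $V_B$ denote the span of the covectors $d\kappa_e$, $e\in B$. Each conormal plane of a split wall is spanned by a vector of $V_B$ and a vector of $V_T$. By Proposition \ref{prop:secular}, these planes are Zariski dense among all planes of this form. The next lemma shows that no change of coordinates gives an unsplit wall such a structure.

\begin{lem}\label{lem:nonproduct}
Let $Y$ be an unsplit wall. There are no subspaces $V_1,V_2$ with $V_1\cap V_2=0$ such that the general conormal plane of $Y$ meets both non-trivially.
\end{lem}

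\begin{proof}
Let $B$ be the branch of $Y$, and let $N(x)\subset V_B$ be the conormal plane at a general $x\in\X$. It contains $I$. Suppose that $V_1,V_2$ exist, so that $N=(N\cap V_1)\oplus(N\cap V_2)$.

We claim that $N(x)$ depends only on $I$. If both components of $I$ in $V_1\oplus V_2$ are non-zero, they span $N$. Otherwise, say, $I\in V_1$ for all $x$. The vectors $I$ span $V_B$ or a hyperplane in it. So $V_2\cap V_B$ is a line, and $N$ is spanned by this line and $I$. This proves the claim.

Next we compute $N$. Let $w$ be a free vertex of degree at least three, and drop the index $w$ from $f$ and $p$. At a general $x$ all $p_e$ are non-zero, and so is $s:=\sum_e1/p_e$. From $dI_e=2f\,df+2p_e\,dp_e$ and $\sum_edp_e=0$ we get
\[
\frac{f\,dp_e-p_e\,df}{I_e}=\frac{f}{2p_eI_e}\,dI_e-\frac1{2fs\,p_e}\sum_{\tilde e\in\E_w}\frac{dI_{\tilde e}}{p_{\tilde e}}=:(M_w\,dI)_e.
\]
The matrix $M_w$ is symmetric and odd in $f$. It is a rank one perturbation of an invertible matrix and annihilates $I|_{\E_w}$. So its kernel is the line of $I|_{\E_w}$. For a boundary vertex, $M_w=0$ has the same properties. Extend all $M_w$ by zero to $B$.

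By \eqref{eq:variation}, $d\kappa_B=\sum_wM_w\,dI$. The only constraint on $dI$ is $\nu\cdot dI=0$, where $\nu_e=1/y_e$ on the edges at the root and $\nu_e=0$ elsewhere. Hence
\[
N(x)=\Big\{J\,:\,\sum_wM_wJ\in\C\nu\Big\}.
\]
Changing the sign of $f_w$ replaces $M_w$ by $-M_w$. By (R2) and the claim, it preserves $N$. So $M_wJ\in\C\nu$ for every $J\in N$ and every free $w$. The vector $\nu$ has at least two non-zero entries, while $\E_w$ contains at most one edge at the root. Thus $M_wJ=0$, and $J$ is proportional to $I$ on each $\E_w$. Since $B$ without its root is connected, $J\in\C I$. This contradicts $\dim N=2$.
\end{proof}

\subsection{Visible walls}

\begin{defn}
A wall is \emph{visible} if it contains a connected real analytic manifold $\Omega\subset\R^E$ of dimension $E-2$, consisting of simple points, such that $\Phi^{-1}(\Omega)$ is an open subset of the jump set of $\bsig$.
\end{defn}

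\begin{prop}\label{prop:visible}~
\begin{enumerate}
\item If $\Gamma$ is nearly $2$-connected and $v$ is inner, then $Z_v$ is visible.
\item Let $B\ne T$ be branches at a vertex $v$, where $B$ has root degree at least two. Then some component of $\Sigma_B\cap\Sigma_T$ is a visible wall.
\end{enumerate}
\end{prop}

\begin{proof}
In each case we find a real simple point near which $\ZZ$ is the zero set of $f_v$ on $\Sigma$, and $df_v\ne0$. An edge $e\in\E_v$ of the support carries a zero close to $v$ exactly when $f_vp_{v,e}<0$. So when $f_v$ changes sign, the number of zeros on the support jumps by
\begin{equation}\label{eq:jump}
\pm\sum_e\sgn p_{v,e},
\end{equation}
the sum being over the edges of the support at $v$.

(1) At a general point of $Z_v$ the support is full, no other vertex value vanishes, and $df_v\ne0$ on $\Sigma$ by (R3). It suffices to construct an $(E-1)$-dimensional family of real solutions with full support, with $f_v=0$, and with \eqref{eq:jump} non-zero. Such a family is Zariski dense in $\X$, by Lemma \ref{lem:dim} and (R1), and so it reaches a general point.

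Let $C$ be the $2$-connected part of $\Gamma$. By Remark \ref{rem:flows}, $C$ carries a real flow $j^0$ with no zero entry and exactly one positive entry at $v$. Take any antisymmetric $j$ near $j^0$, and small numbers $g_w$, $w\in C$, with $g_v=0$. Put
\[
f_w=\sqrt{g_w},\qquad p_{u,e}=j_{u,e}+\frac{g_w-g_u}{4j_{u,e}}\quad\text{for }e=uw.
\]
Then \eqref{eq:quadric} holds on $C$, and \eqref{eq:jump} is non-zero. Impose $\sum_ep_{w,e}=0$ at all vertices of $C$ but one. By the implicit function theorem this defines a manifold of dimension $E_C$, parametrized by $g$ and by a flow near $j^0$.

If $\Gamma$ has a tail, let the omitted vertex be the cut vertex. Choose the derivative on the tail to satisfy the condition there, and the boundary value to satisfy \eqref{eq:quadric}. The points with $g_w>0$ for $w\ne v$ form the required family.

If $\Gamma=C$, the remaining condition is the sum of all the vertex conditions, which reads $\sum_wc_w(j)g_w=0$. It cuts out the required family provided that two of the numbers $c_w(j^0)$, $w\ne v$, have opposite signs. To arrange this, note that all degrees are at least three, so some cycle avoids $v$. Let $e=uw$ be an edge of it. Adding a multiple of this cycle to $j^0$ makes its entry on $e$ vanish, without changing the entries at $v$. By Remark \ref{rem:flows} we may assume that the other entries at $u$ and $w$ are non-zero. After a small perturbation, $c_u$ and $c_w$ are dominated by $1/j^0_{u,e}$ and $-1/j^0_{u,e}$.

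(2) Take a general real point of a component $Y$ of $\Sigma_B\cap\Sigma_T$. By Proposition \ref{prop:secular}, or directly for a tail, each of $B$ and $T$ has a unique solution up to a factor. It is non-zero at free vertices, and its derivatives at $v$ are non-zero and have a non-zero sum. Green's identity on $B$ then forces $f_v=0$ for every solution on $\Gamma$. The other branches $R$ at $v$ have $P_R\ne0$. Hence the point is simple, and its solution is supported on $B\cup T$. Normalize it by
\[
\sum_{e\in B}p_{v,e}=1,\qquad\sum_{e\in T}p_{v,e}=-1.
\]
In particular $Y$ is a wall, and $\ZZ=Y$ near our point. Summing \eqref{eq:variation} over $B$ gives $df_v=-\sum_{e\in B}I_e\,d\kappa_e$. This covector is not proportional to $I$, so $df_v\ne0$ on $\Sigma$.

On another branch $R$, the nearby solutions equal $f_v$ times a function which depends only on $\kappa_R$. Suppose that this function vanished at a vertex. Then all nearby points of $\Sigma$ with the same $\kappa_R$ would lie in $Y$. This is impossible, as they form a hypersurface in the remaining variables. So the number of zeros on $R$ does not jump.

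Adding $\pi$ to $\kappa_e$, for an edge $e$ of $B$ at $v$, reverses $p_{v,e}$ and leaves the rest of the solution on $B$ unchanged. So, with the same $\kappa_T$, there are general points of $Y$ at which all normalized derivatives in $B$ are positive, and others at which they are not. The sum in \eqref{eq:jump} takes different values at these points, and one of the values is non-zero.
\end{proof}

A graph with a cycle is either $2$-connected, or has a cut vertex with a branch of root degree at least two. For the latter, take a cut vertex on a maximal $2$-connected sub-graph. So Proposition \ref{prop:visible} applies to every graph which is not a tree.

\begin{cor}\label{cor:rigid}
If $\Gamma$ is not a tree, then $\bsig$ is rigid.
\end{cor}

\begin{proof}
Suppose that $\bsig$ is invariant under $\R\tau$, where $\tau\in H$. Let $\Omega$ be as in the definition of a visible wall. Locally on $\Omega$, and for small $s$, we have $\kappa+s\tau+t(s,\kappa)l\in\Omega$ with $t$ analytic. By Lemma \ref{lem:lift}, $t$ does not depend on $\kappa$. So a constant vector $\tau+cl$ is tangent to $\Omega$, and is annihilated by all conormal vectors of the wall.

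In the $2$-connected case these span $\C^E$. Otherwise they span $V_B\oplus V_T$, where we fix $B$ and let $T$ range over all other branches at its root. In both cases $\tau$ is a multiple of $l$, so $\tau=0$.
\end{proof}

\section{Graphs with a cut vertex (proof of Theorem \ref{thm:nodal}, first part)}\label{sec:cut}

\subsection{Matching the walls}

By Proposition \ref{prop:A}, the set in Theorem \ref{thm:nodal} has a density. In this section and the next we assume that it is zero, and prove that the graphs are similar. Since $\bsig$ is not constant, $\Gamma'$ is not a tree. Hence the two graphs play symmetric roles, and there is a matrix $A$ as in \eqref{eq:A}.

Write $\kappa':=A\kappa$. It is enough to find a graph isomorphism under which each $\kappa'_e$ is a multiple of the corresponding $\kappa_e$. Indeed, $A$ preserves the sum of the coordinates, so all the multiples are one, and then $l'=l$.

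Let $Y\supset\Omega$ be a visible wall of $\Gamma$. The map $A$ sends $\Phi^{-1}(\Omega)$ into the jump set of $\bsig'$, which $\Phi'$ sends into $\ZZ'$. By Lemma \ref{lem:lift} there are a constant $t_0$ and a wall $Y'$ of $\Gamma'$ such that
\begin{equation}\label{eq:partner}
A\Omega+t_0l'\subset Y'.
\end{equation}
We call $Y'$ the \emph{partner} of $Y$. The two manifolds are Zariski dense in $Y$ and $Y'$. Identify covectors by means of $A$. The families of conormal planes of $Y$ and $Y'$ then have the same Zariski closure. By Lemma \ref{lem:nonproduct}, $Y'$ is split if and only if $Y$ is.

\begin{lem}\label{lem:exact}
Let both graphs be nearly $2$-connected, and let $u,u'$ be inner vertices. The real translations which preserve $Z_u$ form a lattice. If $Z'_{u'}$ is the partner of $Z_u$, then $AZ_u=Z'_{u'}$.
\end{lem}

\begin{proof}
These translations form a closed group containing $2\pi\Z^E$. It contains no line, because the conormal vectors span $\C^E$. So it is a lattice, contained in $\pi\Q^E$.

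By \eqref{eq:partner} and analytic irreducibility, $AZ_u+t_0l'=Z'_{u'}$. Both walls are symmetric under $\kappa\mapsto-\kappa$, which corresponds to $p\mapsto-p$. Hence translation by $2t_0l'$ preserves $Z'_{u'}$. So $t_0l'\in\pi\Q^E$, and $t_0=0$.
\end{proof}

\subsection{Recovering a branch}

Let $\widehat B$ be the graph obtained from a branch $B$ by splitting its root into vertices of degree one, called \emph{root ends}. The last step of the next proof is the periodic orbit argument of \cite{GS}.

\begin{lem}\label{lem:branch}
Let $B,B'$ be branches with more than one edge. Let $M$ be an invertible rational matrix and $b$ a real vector. Suppose that $\kappa\mapsto M\kappa+b$ sends a real piece of $\Sigma_B$ of dimension $E_B-1$ into $\Sigma_{B'}$. Suppose also that $M$ either sends some positive vector to a positive vector, or preserves the sum of the coordinates.

Then $M$ is the permutation matrix of an isomorphism $\widehat B\to\widehat B'$, and the entries of $b$ lie in $\frac\pi2\Z$. If $b=0$, it comes from an isomorphism $B\to B'$ which preserves the root.
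\end{lem}

\begin{proof}
By Proposition \ref{prop:secular}, the functions $P_B(\kappa)$ and $P_{B'}(M\kappa+b)$ have the same zero set, and vanish on it to first order. Both are Laurent polynomials in the variables $e^{i\kappa_e/N}$, for some $N$. Therefore
\[
P_B(\kappa)=c\,e^{im\cdot\kappa}P_{B'}(M\kappa+b)
\]
for a constant $c$ and a rational vector $m$.

The exponents of $P_B$ are non-negative vectors, and its constant term is one. Under the first assumption on $M$, comparing the lowest terms in the given positive direction yields $m=0$. The set of exponents is also symmetric about $(1,\dots,1)$, because $P_B(\kappa)=\pm e^{2i\kappa(B)}P_B(-\kappa)$. Under the second assumption, comparing the centres of symmetry yields $m=0$. In both cases $c=1$, and the formal logarithms of the two sides agree.

The coefficient of $z^n$ in $-\log P_B=\sum_r\frac1r\operatorname{tr}U_B^r$ is a sum over closed walks in $\widehat B$ which traverse each edge $e$ exactly $n_e$ times. Transmission through a free vertex $w$ has weight $2/\deg w$. Reflection has weight $\rho_w=2/\deg w-1$ at a free vertex, and $\rho_w=-1$ at a root end. None of these weights is zero. Since $\widehat B$ is simple, we obtain the following.
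\begin{enumerate}
\item[(i)] The coefficient of $z_e$ is zero. That of $z_e^2$ is $\rho_u\rho_w\ne0$, where $e=uw$.
\item[(ii)] For distinct edges, $z_{e_1}^2z_{e_2}^2$ appears exactly when they are adjacent in $\widehat B$.
\item[(iii)] For distinct edges, $z_{e_1}z_{e_2}z_{e_3}$ appears exactly when they form a triangle in $\widehat B$.
\end{enumerate}
By (i), the exponents of the monomials $z_e^2$ are the smallest exponents on the extreme rays of the cone generated by all exponents. So $M$ is a permutation matrix.

Three pairwise adjacent edges share a vertex unless they form a triangle. So (ii) and (iii) determine the sets $\E_w$ for $\deg w\ge3$, and the permutation is an isomorphism $\widehat B\to\widehat B'$. Now (i) gives $e^{2ib_e}=\pm1$. If $b=0$, it also distinguishes root ends, where $\rho=-1$, from boundary vertices, where $\rho=1$.
\end{proof}

\subsection{Assembling the graph}

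\begin{proof}[Proof of Theorem \ref{thm:nodal} when one of the graphs has a cut vertex]
We may assume that it is $\Gamma$. Choose a cut vertex with a branch $B$ of root degree at least two, and let $T$ be any other branch there. The visible wall of Proposition \ref{prop:visible}(2) has a split partner, with branches $B',T'$. In particular $\Gamma'$ has a cut vertex.

The planes spanned by a vector of $V_B$ and a vector of $V_T$ are exactly the planes spanned by a vector of $V'_{B'}$ and a vector of $V'_{T'}$. Their union is $V_B\oplus V_T$. A non-zero vector lies in more than one of them exactly when it lies in one summand and the other summand has dimension greater than one. Since $E_B>1$, we can name $B'$ and $T'$ so that
\begin{equation}\label{eq:factors}
V'_{T'}=V_T,\qquad V'_{B'}\oplus V'_{T'}=V_B\oplus V_T,\qquad V'_{B'}=V_B\ \text{ if }E_T>1.
\end{equation}

\smallskip
\noindent\underline{Step 1: the conclusion holds if $V_B$ is spanned by some of the $d\kappa'_e$.}

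In this case \eqref{eq:factors} gives $V'_{B'}=V_B$ for every $T$. So the edge set of $B'$ does not depend on $T$. Neither does its root, which is the only vertex it shares with the rest of $\Gamma'$. The matrix $A$ is block diagonal with respect to the branches at the two roots. Each block sends a part of $l$ to a part of $l'$.

Apply Lemma \ref{lem:branch} to $B$, using \eqref{eq:partner} with $b=t_0l'_{B'}$. Rational independence forces $t_0=0$. So the block of $B$ comes from an isomorphism which preserves the root. The same then holds for $T$ if $E_T>1$. Otherwise $T$ and $T'$ are both tails. Together these maps give the required isomorphism $\Gamma\to\Gamma'$.

\smallskip
\noindent\underline{Step 2: reduction to a single tail.}

Step 1 applies if some $T$ has more than one edge. It also applies if there are two choices of $T$, because $V_B$ is then the intersection of the two spaces $V_B\oplus V_T$. So we may assume, for both graphs and every choice of $B$, that the complement of $B$ is a tail. Each graph then consists of a $2$-connected graph with tails attached at distinct vertices.

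Let $T$ be a tail $e_1$ of $\Gamma$. By \eqref{eq:factors},
\[
\kappa'_{T'}=\lambda\kappa_{e_1},\qquad\kappa'_{B'}=M\kappa_B+\kappa_{e_1}c,
\]
where $\lambda>0$, $c$ is a rational vector, and $M$ preserves the sum of the coordinates. On $\Omega$ the coordinate $\kappa_{e_1}$ is constant. By Lemma \ref{lem:branch}, $M$ is the permutation matrix of an isomorphism $\widehat B\to\widehat B'$.

Suppose that there is a second tail $e_2$. The same formula for $e_2$ shows that only one coordinate of $\kappa'$ depends on $\kappa_{e_1}$. So $c=0$, and Step 1 applies. By symmetry, we may assume that each graph has exactly one tail.

\smallskip
\noindent\underline{Step 3: a single tail.}

Now all vertices of degree one in $\widehat B$ and $\widehat B'$ are root ends. So $M$ identifies $\Gamma$ and $\Gamma'$ as discrete graphs, and hence identifies their walls. The unsplit walls are the $Z_u$, for inner $u$, and possibly the wall of $B$. The conormal vectors of the latter lie in $V_B$, so it is not the partner of any $Z_u$. By Lemma \ref{lem:exact}, $A$ permutes the sets $Z_u$.

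Fix $u$ and $r\ge1$ with $A^rZ_u=Z_u$. Then $A^r$ preserves the lattice of translations of $Z_u$, so $\lambda=\det A=1$. It follows that
\[
A^{mr}\kappa=\kappa+mr\kappa_{e_1}c\in Z_u\qquad\text{for all }\kappa\in Z_u,\ m\in\Z.
\]
If $\kappa_{e_1}\notin\pi\Q$, these points are Zariski dense in the line $\kappa+\C c$, since $c$ is rational. Such $\kappa$ are dense in $Z_u$, which is analytically irreducible and on which $\kappa_{e_1}$ is not constant. So $Z_u$ is invariant under $\R c$, and $c=0$. Thus $A$ is the identity.
\end{proof}

\section{Two-connected graphs (proof of Theorem \ref{thm:nodal}, second part)}\label{sec:two}

Let $\Gamma$ be $2$-connected. All its degrees are at least three, and $V\ge4$.

\subsection{The walls near the origin}

Let $Q(\kappa)$ be the matrix of the quadratic form $\sum_e\kappa_ej_e^2$ on the space of flows, in an integral basis. Its determinant is the Kirchhoff polynomial
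\[
\Psi(\kappa)=\sum_{\text{spanning trees }S}\ \prod_{e\notin S}\kappa_e.
\]
It has degree $\beta$, and degree one in each variable. It is irreducible, since a factorization would split the edges into two classes such that no cycle meets both.

We use a standard parametrization of the hypersurface $\Psi=0$; see \cite{BEK}. For a flow $j$ with no zero entry, let $\Lambda_j:=\{\kappa:Q(\kappa)j=0\}$. This linear space has dimension $V-1$. It consists of the points
\begin{equation}\label{eq:potential}
\kappa_e=(g_w-g_u)/j_{u,e},\qquad e=uw,
\end{equation}
where $g\in\C^V$ is defined up to an additive constant. On $\Lambda_j$ we have $\adj Q=\delta\,jj^{\mathsf T}$ for a polynomial $\delta$, and hence
\begin{equation}\label{eq:dPsi}
d\Psi=\delta\sum_ej_e^2\,d\kappa_e.
\end{equation}
For a vertex $v$, define a quadratic form on $\Lambda_j$ by
\begin{equation}\label{eq:q}
q_v(\kappa):=\sum_{e=uw}\kappa_e(g_u+g_w-2g_v)=-\sum_{w\ne v}c_w(j)(g_w-g_v)^2.
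\end{equation}

\begin{lem}\label{lem:origin}
Let $h$ range over the holomorphic germs at $\kappa=0$ which vanish on $Z_v$. Let $h_m$ be the Taylor term of $h$ of degree $m$. Then $h_\beta$ ranges over the constant multiples of $\Psi$. The restriction of $h_{\beta+1}$ to $\Lambda_j$ ranges over the constant multiples of $\delta q_v$.
\end{lem}

\begin{proof}
Put $r_e:=2\tan(\kappa_e/2)$ and $\eta_{u,e}:=(p_{u,e}-p_{w,e})/2$. Near $\kappa=0$, equations \eqref{eq:edge} say that
\[
f_w-f_u=r_e\eta_{u,e},\qquad p_{u,e}+p_{w,e}=\tfrac12r_e(f_u+f_w).
\]
Using the second equation, the vertex condition at $u$ becomes
\[
\sum_{e\in\E_u}\eta_{u,e}=-\frac14\sum_{e=uw\in\E_u}r_e(f_u+f_w).
\]

Set $f_v=0$. Fix a spanning tree, and let $j$ be the flow which agrees with $\eta$ off the tree. The equations of the tree edges and the conditions at $u\ne v$ determine $f$ and $\eta$ as linear functions of $j$, holomorphic in $\kappa$. They satisfy
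\[
\eta=j+O(|\kappa|^2),\qquad f=g+O(|\kappa|^3),
\]
where $g_v=0$ and $g_w-g_u=\kappa_ej_{u,e}$ along the tree.

The remaining $\beta$ edge equations say that $(r_e\eta_{u,e})$ is orthogonal to all flows. The remaining vertex condition may be replaced by the sum of all of them, which is $\sum_er_e(f_u+f_w)=0$. So $Z_v$ is locally the set where a $(\beta+1)\times\beta$ matrix
\[
\begin{pmatrix}Q(\kappa)+O(|\kappa|^3)\\ R(\kappa)+O(|\kappa|^4)\end{pmatrix},
\qquad R(\kappa)j:=\sum_{e=uw}\kappa_e(g_u+g_w),
\]
has a kernel. The row $R$ is quadratic in $\kappa$.

At a general point of $Z_v$ the kernel is a line. There the matrix reduces, by row and column operations, to an identity block and a column of two functions. By (R3) these functions have independent differentials. So the ideal of maximal minors is radical at general points. By Theorem \ref{thm:Mac} it is radical at the origin too. Hence every $h$ is a holomorphic combination of the maximal minors.

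Up to sign and $O(|\kappa|^{\beta+2})$, these minors are $\Psi$ and the entries of the row $R\adj Q$, which have degree $\beta+1$. On $\Lambda_j$ we have $\Psi=0$ and $R\adj Q=\delta q_v\,j^{\mathsf T}$. Both statements follow.
\end{proof}

\subsection{Recovering the edges}

\begin{proof}[Proof of Theorem \ref{thm:nodal} when both graphs are $2$-connected]
By Propositions \ref{prop:walls} and \ref{prop:visible}, the walls of $\Gamma$ are the distinct sets $Z_v$, and all are visible. The same holds for $\Gamma'$. By Lemma \ref{lem:exact} we may identify the two vertex sets so that $AZ_v=Z'_v$ for all $v$. In particular $\beta=\beta'$. Lemma \ref{lem:origin} shows that $\Psi'\circ A$ is a non-zero multiple of $\Psi$.

Take a general point $\kappa^0$ of the hypersurface $\Psi=0$. All partial derivatives of $\Psi$ at $\kappa^0$, and of $\Psi'$ at $A\kappa^0$, are non-zero. So the kernels of $Q(\kappa^0)$ and $Q'(A\kappa^0)$ are lines, spanned by flows $j$ and $j'$ with no zero entry. By \eqref{eq:dPsi}, the nearby points of the hypersurface which have the same tangent hyperplane as $\kappa^0$ are those of $\Lambda_j$. Therefore $A\Lambda_j=\Lambda'_{j'}$. Moreover, on $\Lambda_j$ the polynomial $\delta'\circ A$ is a non-zero multiple of $\delta\not\equiv0$.

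The hypersurface has dimension $E-1=(V-1)+(\beta-1)$. So the flows $j$ obtained in this way are Zariski dense. By Remark \ref{rem:flows} we may restrict to those with $c_w(j)\ne0$ for all $w$.

Lemma \ref{lem:origin} now gives constants $\lambda_v$ with $q'_v\circ A=\lambda_vq_v$ on $\Lambda_j$. By \eqref{eq:q},
\[
q_u-q_v=2(g_v-g_u)\,\kappa(\Gamma),\qquad\kappa(\Gamma)=-\sum_wc_w(j)g_w\not\equiv0.
\]
On the hyperplane $\kappa(\Gamma)=0$ of $\Lambda_j$ all $q_v$ agree. By \eqref{eq:A}, so do all $q'_v\circ A$. The form $q_v$ has rank $V-1\ge3$, so it does not vanish identically on a hyperplane. Hence all $\lambda_v$ equal one number $\lambda$, and taking differences gives
\[
g'_u-g'_v=\lambda(g_u-g_v)\qquad\text{on }\Lambda_j,\ \text{ for all }u,v.
\]

Let $e'=uv$ be an edge of $\Gamma'$, and write $\kappa'_{e'}=\sum_em_e\kappa_e$. On $\Lambda_j$ this linear form is a multiple of $g'_u-g'_v$, and hence of $g_u-g_v$. Substituting \eqref{eq:potential} and reading the coefficient of $g_w$ gives
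\[
\sum_{e\in\E_w}\frac{m_e}{j_{w,e}}=0\qquad\text{for all }w\ne u,v.
\]
This holds for a Zariski dense set of flows. By Remark \ref{rem:flows}, $m_e=0$ for every edge incident to a vertex other than $u$ and $v$. So $uv$ is an edge $e$ of $\Gamma$, and $\kappa'_{e'}=m_e\kappa_e$. As $E=E'$, this is the required isomorphism.
\end{proof}

\section{The Neumann count of trees (proof of Theorem \ref{thm:trees})}\label{sec:trees}

Let $\Gamma$ be a tree. In this section $T$ ranges over the branches rooted at interior vertices. We write $T^\circ$ for the set of interior vertices in $T$ other than its root.

Suppose that a solution at $\kappa\notin\ZZ$ has $p_{v,e}=0$, where $e$ is the edge of $T$ at its root $v$. Then $T$ and the rest of $\Gamma$ each carry a solution with Neumann conditions at $v$. This confines $\kappa$ to an algebraic set of codimension two. So the construction of $\bsig$, applied to the zeros of the derivative, gives a step function $\bom$ with $\omega(n)=\bom(nl)$. By \eqref{eq:AB} and the density of the points $nl$,
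\begin{equation}\label{eq:bom}
\bom(\theta)=-\frac{|\partial\Gamma|}2+\frac12\sum_{v\notin\partial\Gamma}\ \sum_{e\in\E_v}\sgn(f_vp_{v,e}),
\end{equation}
where the solution is taken at $\Phi(\theta)$.

Each interior vertex $w$ assigns to $\kappa\in H$ the vector $(\kappa(T))_{T\text{ at }w}$, whose entries sum to zero. The resulting map
\begin{equation}\label{eq:sum}
H\longrightarrow\bigoplus_{w\notin\partial\Gamma}\{\text{vectors in }\R^{\deg w}\text{ with sum zero}\}
\end{equation}
is an isomorphism. Indeed, both sides have dimension $E-1$. A tail is itself a branch. Any other edge $e$ satisfies
\begin{equation}\label{eq:treeedge}
\kappa_e=\kappa(T_1)+\kappa(T_2)-\kappa(\Gamma),
\end{equation}
where $T_1,T_2$ are the branches at its endpoints which contain it. So the map is injective.

The origin is a simple point of $\Sigma$, with the constant solution, and $\Phi(0)=0$. Let $\Omega_T$ be the germ at the origin of the real set $\{p_{v,e}=0\}\subset\Sigma$, with $v,e$ as above. Put
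\[
C_w(\kappa):=\sum_{T\text{ at }w}\kappa(T)^3.
\]

\begin{lem}\label{lem:cubic}
The germ $\Omega_T$ is smooth, with tangent space $H_T:=\{\kappa\in H:\kappa(T)=0\}$. On $\Omega_T$,
\[
\kappa(\Gamma)=-\frac13\sum_{w\notin\partial\Gamma}C_w+O(|\kappa|^5),\qquad
\kappa(T)=-\frac13\sum_{w\in T^\circ}C_w+O(|\kappa|^5).
\]
Near the origin, the jump set of $\bom$ is the union of the hypersurfaces $\Phi^{-1}(\Omega_T)$. Across each of them, $\bom$ increases in the direction of increasing $\kappa(T)$. The function $\bom$ is rigid.
\end{lem}

\begin{proof}
Near the origin put $\alpha_{w,e}:=\arctan(p_{w,e}/f_w)=O(|\kappa|)$ and $s_w:=\sum_e\alpha_{w,e}$. By \eqref{eq:edge}, $\kappa_e=\alpha_{u,e}+\alpha_{w,e}$ for $e=uw$. Hence
\[
\kappa(\Gamma)=\sum_ws_w,\qquad\kappa(T)=\alpha_{v,e}+\sum_{w\in T^\circ}s_w.
\]
The vertex condition $\sum_e\tan\alpha_{w,e}=0$ gives $s_w=-\frac13\sum_e\alpha_{w,e}^3+O(|\kappa|^5)$. So $\alpha_{v,e}=\kappa(T)+O(|\kappa|^3)$, and the statements on $\Omega_T$ follow.

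By \eqref{eq:sum} the hyperplanes $H_T$ are distinct. So \eqref{eq:bom} gives the description of the jumps. A direction of invariance of $\bom$ lies in every $H_T$, and hence is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trees}]
The interval has $\omega\equiv-1$, while $\bom$ is not constant for any other tree. So we may assume that neither tree is an interval. Suppose that the density in the theorem is zero, and take $A$ from Proposition \ref{prop:A}.

The map $A$ matches the hypersurfaces of Lemma \ref{lem:cubic}, which gives a bijection $T\mapsto T'$. Lemma \ref{lem:lift}, with $t(0)=0$, gives $A\Omega_T=\Omega'_{T'}$. Comparing tangent spaces and directions of increase,
\begin{equation}\label{eq:lm}
\kappa'(T')=\lambda_T\,\kappa(T)+\mu_T\,\kappa(\Gamma),\qquad\lambda_T>0.
\end{equation}
By \eqref{eq:sum}, the minimal linear relations among the forms $\kappa(T)$ on $H$ are the sums at the interior vertices. So we may identify the interior vertices of the two trees in such a way that $T$ and $T'$ have the same root $v$. Moreover, $\lambda_T=\lambda_v$ depends only on the root.

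Observe that if $\lambda_T=1$ and $\mu_T\in\Z$, then $\mu_T=0$. This follows by evaluating \eqref{eq:lm} at $l$, since $l(T)$ and $l'(T')$ both lie in $(0,\pi)$.

\smallskip
\noindent\underline{The case $E>3$.}

Let $T$ have root $v$. Insert the expansions of Lemma \ref{lem:cubic} into $\kappa'(\Gamma')=\kappa(\Gamma)$ and into \eqref{eq:lm}. On $H_T$ we obtain
\[
\sum_w(\lambda_w^3-1)C_w=0,\qquad
\sum_{w\in T'^\circ}\lambda_w^3C_w=\lambda_v\sum_{w\in T^\circ}C_w+\mu_T\sum_wC_w.
\]
By \eqref{eq:sum}, the cubics $C_w$ depend on separate variables. None of them vanishes identically on $H_T$, except for $C_v$ when $\deg v=3$.

Since $\Gamma$ is not the star with three edges, each $C_w$ is non-zero on some $H_T$. The first identity gives $\lambda_w=1$ for all $w$. Likewise, on each $H_T$ some $C_w$ is non-zero. The second identity gives $\mu_T\in\Z$, so $\mu_T=0$, and then $T'^\circ=T^\circ$.

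The sets $T^\circ$ determine the tree. The tails are the branches with $T^\circ=\emptyset$. Two interior vertices are adjacent exactly when no third vertex has them in different branches. Since $l'(T')=l(T)$, formula \eqref{eq:treeedge} shows that the edge lengths agree.

\smallskip
\noindent\underline{The case $E=3$.}

Both trees are stars, and $\bom(\theta)=\sum_e\lfloor\kappa_e/\pi\rfloor-\theta(\Gamma)/\pi$ with $\kappa=\Phi(\theta)$. Adding $\pi$ to one coordinate conjugates $U$ by a diagonal sign matrix. By \eqref{eq:shift}, the points of $\pi\Z^3$ are periods of $\bom$ and are fixed by $\Phi$.

If $\kappa_1\in\pi\Z$, the secular equation reduces to $\sin(\kappa_2+\kappa_3)=0$. Its solutions form lines in $X$ which pass through points of $\pi\Z^3$ and consist of simple points. So $\Phi$ fixes these lines pointwise. The same holds for the other two edges. The jump set is therefore contained in three families of parallel lines.

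All three directions occur in the jump set at the origin, and hence at every period. So the periods are exactly $\pi\Z^3$, and $A\in GL_3(\Z)$. By \eqref{eq:lm}, $\mu_T\in\Z$ and $\lambda_v^2=|\det A|=1$. Thus $\lambda_v=1$ and $\mu_T=0$, and the edge lengths agree.
\end{proof}

\section{Discussion and open problems}\label{sec:discussion}

For an admissible graph with a cycle, the nodal count and the spectrum carry the same information, apart from the scale. For an admissible tree the same is true of the Neumann count. The inverse results of \cite{ABB,AB} use the distributions of the surpluses. Our proofs use the order in which the values appear.

We have not treated loops and multiple edges. Simplicity is used in Lemmas \ref{lem:dim} and \ref{lem:irr}, and again when the edges are recovered. Remark \ref{rem:sharp} shows that exceptions exist without it. It would be interesting to list them.

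We also do not know whether the Neumann count alone determines an admissible graph with cycles. The tools of Section \ref{sec:counts} are not specific to the nodal count. What is missing is a way to recover a general graph from the sets $\{p_{v,e}=0\}$.

Rational independence enters through equidistribution and through Lemma \ref{lem:lift}. So our results do not address the question in \cite{AB} of whether the two counts together resolve isospectrality, which concerns dependent lengths.

Finally, our theorems are uniqueness statements. Finitely many counts cannot determine the lengths, since the counts of a generic eigenfunction are locally constant in $l$. One may ask how many terms are needed to recover the lengths to a given accuracy, under a Diophantine condition and a bound on $E$.

\appendix

\section{Proofs of Lemma \ref{lem:dim} and Lemma \ref{lem:irr}}\label{sec:appendix}

By \eqref{eq:quadric}, solutions are glued from the maps
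\[
\iota_w:L_w\to\C^{d},\qquad(f,p)\mapsto(f^2+p_e^2)_{e\in\E_w},\qquad d=\deg w.
\]
We first study one such map. Call $(f,p)$ \emph{paired} if the $p_e$ split into pairs with sum zero. As $d\ne2$, this requires $d\ge4$.

\begin{lem}\label{lem:vertex}~
\begin{enumerate}
\item Each fibre of $\iota_w$ has dimension at most one, and contains only finitely many points which are not paired.
\item There is a proper algebraic cone $\Delta_w\subset\C^d$, containing the image of $\{f=0\}$, over whose complement $\iota_w$ is a finite unramified cover. If $d=1$ then $\Delta_w=\{0\}$. If $d\ge3$, the equation of every irreducible hypersurface in $\Delta_w$ involves at least three coordinates.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In a fibre, $p_e=\pm\sqrt{I_e-f^2}$. Along a curve in the fibre these functions of $f$ sum to zero. Square roots with different values of $I_e$ are linearly independent, as their branch points show. So the terms cancel in pairs.

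(2) The case $d=1$ is clear, so let $d\ge3$. Suppose that $(f,p)\to\infty$ while $I$ stays bounded. Then $f\to\infty$, and along a subsequence
\[
p_e=\varepsilon_ei\big(f-I_e/(2f)+O(|f|^{-3})\big),\qquad\varepsilon_e=\pm1.
\]
The vertex condition gives $\sum_e\varepsilon_e=0$ and $\sum_e\varepsilon_eI_e\to0$. So $\iota_w$ is proper outside the hyperplanes $\sum_e\pm I_e=0$. Its Jacobian is a constant multiple of $f\,D(p)$, where $D(p):=\sum_e\prod_{\tilde e\ne e}p_{\tilde e}$. This is not identically zero on $L_w$. Let $\Delta_w$ be the union of these hyperplanes and the closure of the set of critical values.

The hyperplanes involve all coordinates. So does the image of $\{f=0\}$, on which any $d-1$ coordinates are algebraically independent. Now let $C$ be a component of $\{D=0\}$ in $L_w$. Its image is invariant under scaling and under adding multiples of $(1,\dots,1)$. Suppose that the image is dense in a hypersurface involving at most two coordinates. That hypersurface is then $I_1=I_2$, after relabeling, and $C$ is one of the hyperplanes $p_1=\pm p_2$.

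For $d=3$ this is impossible, since $D=-\frac12\sum_ep_e^2$. For $d=4$ and $p_1=-p_2$, the image also satisfies $I_3=I_4$, so it has codimension two. In all other cases $C$ contains a point at which $p_3$ is the only zero entry of $p$, and there $D\ne0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dim}]
If the support is not full, some free vertex is incident to edges both inside and outside it. The solution vanishes at that vertex. Together with Lemma \ref{lem:vertex}(1), this proves the second statement.

For the first, fix the support $R$. Fix also the set $\mathcal N$ of exceptional vertices with $f_w=0$, the set $\mathcal P$ of the other exceptional vertices, and a pairing at each vertex of $\mathcal P$. The map $x\mapsto I\in\C^{E_R}$ has fibres of dimension at most $|\mathcal P|$. We bound the dimension of its image.

There are $a\ge2|\mathcal P|$ pairs, and each equates two amplitudes. The pairs link the edges into trails. So these equations have rank $a-c$, where $c$ is the number of closed trails. A closed trail has all its vertices in $\mathcal P$, and has length at least three since the graph is simple. Hence $c\le a/3$. Also, $c=0$ if $|\mathcal P|\le2$, and $c\le1$ if $|\mathcal P|=3$.

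The dimension of our set is at most $E_R-(a-c-|\mathcal P|)$. The number $a-c-|\mathcal P|$ is at least one if $|\mathcal P|=1$. It is at least two if $|\mathcal P|\in\{2,3\}$. For $|\mathcal P|\ge4$ it is at least $|\mathcal P|/3$, and so again at least two. It remains to treat $|\mathcal P|\le1$.

A vertex $w\in\mathcal N$ has at least two edges in $R$. The condition $\sum_e\pm\sqrt{I_e}=0$ determines each of their amplitudes from the others, up to finitely many choices. Given any other vertex, one of these edges avoids it, again by simplicity. So the condition at $w$ lowers the dimension by one, even after the conditions at one other exceptional vertex are imposed. This covers all remaining cases.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:irr}]
A free vertex $w$ has at most one edge to the root. So the functions $y_e$, $e\in\E_w$, are part of a linear coordinate system on $W$. Pull back $\iota_w$ and $\Delta_w$ to $W$, through $I_e=y_e^2$ at the root and $I_e=y_e$ elsewhere. Call the results $\X_w\to W$ and $\widetilde\Delta_w$. Let $\Delta$ be the union of all $\widetilde\Delta_w$ and the coordinate hyperplanes.

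By \eqref{eq:quadric} and \eqref{eq:z}, $\X$ is the fibre product of the covers $\X_w$ over $W\setminus\Delta$. This gives (2), and all of (1) except irreducibility.

Each $\X_w$ is irreducible. It is an affine space, or the product of an affine space and the quadric $y_e^2=f_w^2+p_{w,e}^2$. In the latter case $\deg w\ge3$, since the branch has more than one edge. So monodromy acts transitively on the fibre of each $\X_w$.

We claim that $\widetilde\Delta_u$ and $\widetilde\Delta_w$ share no hypersurface when $u\ne w$. The equation of a shared hypersurface would involve only the coordinate of the edge $uw$ and, in setting (c) with root degree two, that of an edge at the root. Lemma \ref{lem:vertex}(2) excludes this if either vertex has degree at least three. Two boundary vertices give two different coordinate hyperplanes. This proves the claim.

Since $W$ is simply connected, $\pi_1(W\setminus\Delta)$ is generated by small loops around the hypersurfaces in $\Delta$, joined to the base point by paths. By the claim, each such loop acts non-trivially on at most one $\X_w$. So the monodromy group of $\X$ is the product of those of the $\X_w$. It is transitive, and $\X$ is irreducible.

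To prove (3), we find for each edge $e$ a loop in $\X$ along which $z_e$ winds once and all other coordinates of $z$ have winding number zero. Under the assumption of (3), the hyperplanes $y_e=0$ in $W$ are distinct. Take a small disc transversal to $y_e=0$ at a general point. All covers $\X_w$ are trivial over it, except that of a boundary endpoint of $e$.

At a free endpoint $w$ of $e$ of degree at least three, we have $f_w\ne0$ over the centre of the disc. Changing the sign of $f_w$ if necessary, choose a sheet on which $a^-_{w,e}\ne0$ there. By \eqref{eq:z}, $z_e$ is a non-vanishing function times $y_e$, or times $\sqrt{y_e}$ if $e$ is a tail. The other coordinates of $z$ have no zero or pole over the disc. So the boundary circle, taken twice for a tail, lifts to the required loop.

It follows that the manifold of pairs $(\kappa,x)$, with $x\in\X$ a solution at $\kappa$, is connected. The closure of its projection is therefore analytically irreducible.
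\end{proof}

\end{document}
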